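\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\BA}{\mathsf{A}}
\newcommand{\wQ}{\widehat{Q}}
\newcommand{\wR}{\widehat{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
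\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sCM}{\underline{\mathrm{CM}}}

\begin{document}
\title[Line bundles and helices on the Johnson--Koll\'ar surfaces]{Line bundles and geometric helices on the\\ Johnson--Koll\'ar log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gugiatti and Rota constructed full exceptional collections on the canonical stacks of the surfaces $X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1)$. We sharpen their theorem in two ways, for every $k$ and every quasismooth surface. First, we write down a full strong exceptional collection of line bundles. Second, we construct a full exceptional collection of vector bundles which generates a geometric helix, although the anticanonical system is empty. No collection has both properties. The first construction rests on a description of the stack as a blow-up of a toric stack at six points, and the second on matrix factorizations.
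\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A projective surface $X$ is log del Pezzo if its singularities are quotient singularities and $-K_X$ is ample. Johnson and Koll\'ar \cite{JK} classified those which are quasismooth wellformed weighted hypersurfaces with $-K_X\sim\sO_X(1)$. Their list consists of 22 sporadic families and one infinite series,
\begin{equation}\label{eq:series}
X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1),\qquad k\geq1 .
\end{equation}

Let $\sX$ be the canonical stack of a surface $X$ in this series. For general $X$, Gugiatti and Rota \cite[Theorem 1.1]{GR} constructed full exceptional collections on $\sX$. These contain torsion sheaves, and are made strong only for $k=1$. The existence of a strong collection for all $k$ is left open in \cite[\S5.2]{GR}.

Beyond strongness, there are two standard demands on a full exceptional collection $(E_1,\dots,E_N)$ of sheaves. One is that it consist of line bundles. The other is that it be \emph{very strong}, that is,
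\[
\Ext^p(E_a,E_b\otimes\omega^{-j})=0\qquad\text{for all }a,b,\text{ all }p>0\text{ and all }j\geq0 .
\]
Very strong collections are the threads of geometric helices \cite{BrS,NV}. Our main theorem says that each demand can be met on $\sX$, and that they exclude each other.

\begin{thm}[= (\ref{thm:lines}), (\ref{thm:helix}), (\ref{cor:tilting}), (\ref{prop:sharp})]\label{thm:main}
Let $k\geq1$, let $X$ be any quasismooth surface \eqref{eq:series}, and let $\sX$ be its canonical stack.
\begin{enumerate}[(a)]
\item $\sX$ has a full strong exceptional collection of line bundles. Its $12k+10$ members are listed in \eqref{eq:list}.
\item $\sX$ has a very strong full exceptional collection of vector bundles. Its endomorphism algebra has global dimension $2$, the least possible value.
\item The endomorphism algebra of any full strong exceptional collection of line bundles on $\sX$ has global dimension at least $3$. Such a collection is never very strong.
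\end{enumerate}
\end{thm}

Part (a) comes from the following description of the surfaces.

\begin{thm}[= (\ref{thm:toric})]
The stack $\sX$ is the blow-up at six points of a toric stack $\sT$ of Picard rank two, which depends only on $k$.
\end{thm}

For part (b) we use a second stack $\sZ$. We start from the quotient stack of a degree two del Pezzo surface by an involution, and take the $(2k+1)$-st root of the image of an anticanonical curve. The proof has two steps:
\begin{enumerate}[(i)]
\item a very strong collection on $\sZ$ is obtained by an explicit sequence of mutations (Theorem \ref{thm:Z});
\item a change of variables in matrix factorizations carries it to $\sX$ (Theorem \ref{thm:transfer}).
\end{enumerate}

\subsection{Related works and further problems}
The closest earlier work is \cite{GR}, which is based on the special McKay correspondence \cite{IU}. Later papers on derived categories of log del Pezzo stacks include \cite{GS,Sim}. We have not found (a) or (b) in the literature, even for $k=1$.

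Full strong collections of line bundles exist on smooth del Pezzo surfaces \cite{HP11} and on toric del Pezzo stacks \cite{BH}. The proof of (a) applies the augmentations of Hille and Perling to a collection of the kind considered by Borisov and Hua.

Very strong collections exist on smooth del Pezzo surfaces \cite{VdB,BrS}, where they have recently been classified up to mutation \cite{NV,Bou}. For tilting bundles with the same vanishing property, see \cite{BF} for toric del Pezzo stacks and \cite{Tom} for weak del Pezzo surfaces. All these surfaces carry an anticanonical curve. The surfaces \eqref{eq:series} do not, and for $k\geq8$ they have no fibration over a curve either (Remark \ref{rem:fibration}).

The proof of (b) borrows several ideas: restriction to an elliptic curve \cite{KO}, three-block collections \cite{KN}, tubular mutations \cite{LM}, universal extensions \cite{HP14}, and the McKay correspondence for Landau--Ginzburg models \cite{QV,Ion}. The passage between Cohen--Macaulay modules and tilting bundles of minimal global dimension is in the spirit of \cite{HIMO}.

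Two problems are not settled here. We do not know whether Theorem \ref{thm:main}(a),(b) extend to all the sporadic families, or whether (b) holds for every log del Pezzo surface. Nor do we show that our collections are mutations of those in \cite{GR}.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects background. The toric model is constructed in Section \ref{sec:toric}. Section \ref{sec:mckay} compares $\sX$ with $\sZ$, and Section \ref{sec:root} builds the collection on $\sZ$. Theorem \ref{thm:main} is proved in Section \ref{sec:derived}.

\subsection*{Notation and conventions}
The ground field is $\C$. An \emph{orbifold} is a smooth connected Deligne--Mumford stack with projective coarse space and trivial generic stabilizer. Its bounded derived category of coherent sheaves is written $D(-)$. The following symbols are fixed throughout.
\begin{center}
\begin{tabular}{cl}
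Notation & Description\\\hline
$m,\ n$ & the integers $2k+1$ and $4k+1=2m-1$\\
$R=Q/(f)$ & graded coordinate ring of $\sX$\\
$\wR=\wQ/(f)$ & graded coordinate ring of $\sZ$\\
$\chi$ & sign character of $\mu_2$, and the line bundle it defines
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Exceptional collections}\label{ssec:exc}
Let $E$ be the sum of a full strong exceptional collection of sheaves on an orbifold. Then $\RHom(E,-)$ is an equivalence onto the bounded derived category of $\End(E)$-modules. A sheaf $N$ with $\Ext^{>0}(E,N)=0$ corresponds to a module, so it has a finite resolution by sums of members of the collection.

On an orbifold surface, Serre duality shows that a full exceptional collection of sheaves with sum $E$ is very strong if and only if
\begin{equation}\label{eq:vs}
\Ext^1(E,E\otimes\omega^{-j})=0\ \text{ for all }j\in\Z,\qquad
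\Hom(E,E\otimes\omega^{-j})=0\ \text{ for all }j<0 .
\end{equation}

The next lemma is an orbifold version of an augmentation from \cite{HP11}. By a point of an orbifold we mean a residual gerbe.

\begin{lemma}\label{lem:blowup}
Let $\sY$ be an orbifold surface with a full strong exceptional collection $\mathsf L$ of line bundles, and let $o_1,\dots,o_r$ be distinct points with abelian stabilizers. Suppose that, for each $a$ and each character $\rho$ of the stabilizer of $o_a$, there is $L_{a,\rho}\in\mathsf L$ with fibre $\rho$ at $o_a$, such that every member with fibre $\rho$ at $o_a$ receives a morphism from $L_{a,\rho}$ not vanishing at $o_a$.

Let $\beta\colon\sY'\to\sY$ be the blow-up of the points, with exceptional curves $\Gamma_a$. Then the bundles $\beta^*L$, $L\in\mathsf L$, with each $\beta^*L_{a,\rho}(\Gamma_a)$ inserted directly after $\beta^*L_{a,\rho}$, form a full strong exceptional collection on $\sY'$.
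\end{lemma}

\begin{proof}
We have $\mathbf R\beta_*\sO=\mathbf R\beta_*\sO(\Gamma_a)=\sO$, and $\mathbf R\beta_*\sO(-\Gamma_a)$ is the ideal $I_a$ of $o_a$. So for $\Gamma,\Gamma'\in\{0,\Gamma_1,\dots,\Gamma_r\}$,
\begin{equation}\label{eq:homblowup}
\RHom(\beta^*L(\Gamma),\beta^*L'(\Gamma'))=
\begin{cases}
\RHom(L,L'\otimes I_a)&\text{if }\Gamma=\Gamma_a\neq\Gamma',\\
\RHom(L,L')&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $L=L_{a,\rho}$. The complex $\RHom(L,L'|_{o_a})$ is $\C$ if $L'$ has fibre $\rho$ and zero otherwise, and by hypothesis $\Hom(L,L')$ surjects onto it. Hence $\RHom(L,L'\otimes I_a)$ lies in degree $0$, and it vanishes unless $L'$ comes strictly after $L$. Thus the collection is exceptional and strong.

By Orlov's blow-up formula for stacks \cite{BeS}, $D(\sY')$ is generated by $\beta^*D(\sY)$ and the sheaves $\sO_{\Gamma_a}(\Gamma_a)\otimes\rho$. The latter are the cokernels of $\beta^*L_{a,\rho}\to\beta^*L_{a,\rho}(\Gamma_a)$.
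\end{proof}

\subsection{The Johnson--Koll\'ar surfaces}\label{ssec:JK}
Let $Q=\C[x,y_1,y_2,z]$, with degrees $2,m,m,n$. A form of degree $4m=8k+4$ is
\[
bxz^2+x^{k+1}h_1(y)z+ax^{2m}+x^mh_2(y)+h_4(y),
\]
where $h_i$ is a binary form of degree $i$. Suppose it defines a quasismooth surface $X$. Then $b\neq0$, since otherwise the cone is singular along the $z$-axis, and we remove $h_1$ by completing the square. After that $a\neq0$, since otherwise the cone is singular along the $x$-axis. So we may assume that $X$ is defined by
\begin{equation}\label{eq:f}
f=xz^2+g(x^m,y),\qquad g(u,y)=u^2+uh_2(y)+h_4(y).
\end{equation}
Differentiating, we see that quasismoothness amounts to
\begin{equation}\label{eq:qs}
h_4=l_1l_2l_3l_4\text{ has distinct linear factors, and $g$ has no critical point with }u\neq0 .
\end{equation}
With $R=Q/(f)$ we have $\sX=[(\Spec R\setminus0)/\C^\times]$ and $\omega_\sX=\sO(-1)$. In particular $H^0(\omega_\sX^{-1})=R_1=0$.

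We name points and curves as in \cite[\S4.1]{GR}. The divisor $x=0$ is the union of the curves $c_i=(x=l_i=0)$, $1\leq i\leq4$. The singular points of $X$ are $p=(0:0:0:1)$, of type $\frac1n(1,1)$, and the points $p_i=c_i\cap(z=0)$, of type $\frac1m(1,k)$. On the minimal resolution $\nu\colon\widetilde X\to X$ there is a $(-n)$-curve $F$ over $p$. Over $p_i$ there is a chain $C_{i,0},\dots,C_{i,k-1}$ with self-intersections $-3,-2,\dots,-2$. By adjunction,
\begin{equation}\label{eq:discr}
K_{\widetilde X}=\nu^*K_X-\frac{n-2}{n}F-\sum_{i,j}\frac{k-j}{m}\,C_{i,j}.
\end{equation}
Since $K_X^2=2/(mn)$, this gives $K_{\widetilde X}^2=1-4k$.

\subsection{Cohen--Macaulay modules}\label{ssec:CM}
Let $A$ be a positively graded three-dimensional hypersurface ring with an isolated singularity. Let $H$ be the trivial group or $\mu_2$, acting on $A$ so that $\omega_A\simeq A(-1)$ equivariantly. Put $\sY=[(\Spec A\setminus0)/(\C^\times\times H)]$.

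Modules are finitely generated, graded and $H$-equivariant, morphisms respect both structures, and $\rho$ runs over the characters of $H$. We write $\widetilde M$ for the sheaf of a module $M$ and $M^*$ for its $A$-dual. The stable category $\sCM(A)$ of maximal Cohen--Macaulay (MCM) modules is equivalent to the singularity category, and to the homotopy category of matrix factorizations. Call an MCM module $M$ \emph{normalized} if
\[
M_{<0}=0\qquad\text{and}\qquad(M^*)_{\leq0}=0 .
\]

We use Orlov's theorem in the following form; see \cite[Theorem 2.5]{Orl} and its proof, and \cite[\S3]{Ued} for the equivariant case. In the bounded derived category of modules concentrated in degrees $\geq0$, let $\mathcal W$ be the left orthogonal to all $A(-e)\otimes\rho$ with $e\geq0$. Then $\mathcal W$ maps equivalently onto the singularity category, sheafification is fully faithful on $\mathcal W$, and
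\begin{equation}\label{eq:orlov}
D(\sY)=\langle\,(\sO\otimes\rho)_\rho,\ \mathcal W\,\rangle .
\end{equation}
Normalized modules belong to $\mathcal W$.

\begin{proposition}\label{prop:dictionary}
Let $M_1,\dots,M_N$ be normalized. Then $((\sO\otimes\rho)_\rho,\widetilde M_1,\dots,\widetilde M_N)$ is a very strong full exceptional collection if and only if:
\begin{enumerate}[(i)]
\item $\sHom(M_a,M_b(j)[1])=0$ for all $a,b$ and all $j\in\Z$;
\item $\sHom(M_a,M_a)=\C$, and $\sHom(M_a,M_b(j))=0$ if $j<0$, or if $j=0$ and $a>b$;
\item the smallest thick subcategory of $\sCM(A)$ containing the $M_a$ is $\sCM(A)$.
\end{enumerate}
Every very strong full exceptional collection of sheaves which starts with the $\sO\otimes\rho$ has this form, and so consists of vector bundles.
\end{proposition}

\begin{proof}
For MCM modules $M,M'$, since $M'$ has depth three,
\[
\Hom(\widetilde M,\widetilde M'(j))=\Hom(M,M'(j)),\qquad
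\Ext^1(\widetilde M,\widetilde M'(j))=\sHom(M,M'(j)[1]).
\]
Suppose both are normalized. A nonzero map $M\to A(i)\otimes\rho$ requires $i\geq1$, and a nonzero map $A(i)\otimes\rho\to M'(j)$ requires $i\leq j$. So $\Hom(M,M'(j))=\sHom(M,M'(j))$ for $j\leq0$. Thus (i) and (ii) say that the $\widetilde M_a$ satisfy \eqref{eq:vs} and form an exceptional collection. The conditions involving $\sO\otimes\rho$ hold automatically, because free modules vanish in $\sCM(A)$ and the $M_a$ are normalized. By \eqref{eq:orlov}, fullness is equivalent to (iii).

Now let $T$ be one of the later members of a very strong collection starting with the $\sO\otimes\rho$, and put $M=\bigoplus_{j,\rho}\Hom(\sO\otimes\rho,T(j))$. By \eqref{eq:vs}, $M_{<0}=0$, so $M$ is finitely generated. Its local cohomology vanishes in degrees $0$ and $1$ by construction, and in degree $2$ by \eqref{eq:vs}. So $M$ is MCM. Finally $(M^*)_j=\bigoplus_\rho\Hom(T,\sO(j)\otimes\rho)$ vanishes for $j<0$ by \eqref{eq:vs}, and for $j=0$ by semiorthogonality.
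\end{proof}

\section{A toric model of the Johnson--Koll\'ar surfaces}\label{sec:toric}

Let $v_1,v_2$ be a basis of $\Z^2$ and put $v=-v_1-v_2$. Let $\sT$ be the canonical stack of the complete toric surface with rays
\[
v_1,\quad v_1+mv,\quad v_2+mv,\quad v_2 .
\]
Denote the Cox coordinates of these rays by $t_1,s_1,s_2,t_2$. Their degrees in $\mathrm{Pic}(\sT)=\Z^2$ are
\[
\deg s_1=(1,0),\quad\deg s_2=(0,1),\quad\deg t_1=(m-1,m),\quad\deg t_2=(m,m-1),
\]
and the unstable locus is $(s_1=t_2=0)\cup(s_2=t_1=0)$. For $i=1,2$, the point $o_i=(s_i=t_i=0)$ has stabilizer $\mu_m$.

\begin{thm}\label{thm:toric}
There is a morphism $\beta\colon\sX\to\sT$ which is the blow-up of $o_1$, $o_2$ and four distinct points of the affine plane $(s_1s_2\neq0)$. For $i=1,2$, the curve $c_i$ is the strict transform of $(s_i=0)$.
\end{thm}

\begin{proof}
\textbf{Step 1:} we find a chain of curves through all five singular points.

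For $\tau\in\C^\times$ put $q_1=\tau l_1l_3$ and $q_2=\tau^{-1}l_2l_4$. The discriminant of $h_2+q_1+q_2$ is a Laurent polynomial in $\tau$ in which both $\tau^2$ and $\tau^{-2}$ occur. So we can choose $\tau$ with $h_2+q_1+q_2=-\lambda^2$, where $\lambda$ is a linear form in $y$. Then
\[
f=x(z-x^k\lambda)(z+x^k\lambda)+(x^m-q_1)(x^m-q_2),
\]
and $X$ contains the smooth rational curves
\[
\ell_1=(z=x^k\lambda,\ x^m=q_1),\qquad\ell_2=(z=-x^k\lambda,\ x^m=q_2).
\]
They are disjoint, since a common point would give a singular point of the punctured cone. The curve $\ell_i$ meets $(x=0)$ exactly at $p_i$ and $p_{i+2}$.

At each $p_j$, the functions $x$ and $z\mp x^k\lambda$ are orbifold coordinates. So $c_j$ and the curve $\ell_i$ through $p_j$ are coordinate axes, and their strict transforms meet opposite ends of the exceptional chain transversally. Similarly $c_1,c_2$ are coordinate axes at $p$. We use the same letters for the strict transforms.

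On $X$ we have $-K_X\cdot c_j=1/(mn)$ and $-K_X\cdot\ell_i=1/m$. By \eqref{eq:discr}, $K_{\widetilde X}\cdot c_j=-1+\frac1m-d$, where $d\in\{\frac1m,\frac km\}$ is the coefficient of the end met by $c_j$. This number is an integer. Hence $c_j$ is a $(-1)$-curve and meets $C_{j,k-1}$. So $\ell_i$ meets $C_{i,0}$ and $C_{i+2,0}$, and $K_{\widetilde X}\cdot\ell_i=-\frac1m-\frac{2k}m=-1$.

We have found two disjoint chains attached to $F$, for $i=1,2$:
\[
c_i,\ C_{i,k-1},\dots,C_{i,0},\ \ell_i,\ C_{i+2,0},\dots,C_{i+2,k-1}.
\]

\textbf{Step 2:} we contract $\widetilde X$ to the plane.

After contracting $\ell_i$, the $i$-th chain consists of a $(-1)$-curve followed by $2k$ curves of self-intersection $-2$. Contract these $m$ curves in order. Each contraction raises $F^2$ by one. We obtain a smooth rational surface $W$ with
\[
K_W^2=(1-4k)+2(m+1)=5,
\]
on which $F$ is a smooth rational curve with $F^2=2m-n=1$.

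The system $|F|$ defines a birational morphism $W\to\PP^2$ which maps $F$ to a line and contracts four irreducible curves disjoint from $F$. These curves lie in the smooth locus of $X$, and $-K_X$ is ample. So they are $(-1)$-curves, and by negative definiteness they are disjoint. Their images are four distinct points of $\PP^2\setminus F$.

\textbf{Step 3:} we identify the stack.

The two chains are contracted to two distinct points of $F$. Choose a further line through each of them. This makes $\PP^2$ toric, with rays $v_1,v_2$ for these lines and $v$ for $F$. Reversing the contraction of the $i$-th chain inserts the rays $v_i+jv$ for $1\leq j\leq m$, the last of which is $c_i$, and then the ray
\[
(v_i+kv)+(v_i+(k+1)v)=2v_i+mv,
\]
which is $\ell_i$. Hence $X$ is the blow-up, at four points of the affine chart $\langle v_1,v_2\rangle$, of the toric surface with rays $v_i$, $2v_i+mv$, $v_i+mv$, $i=1,2$.

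Blowing up $o_i\in\sT$ adds to the stacky fan the vector $v_i+(v_i+mv)=2v_i+mv$, which is primitive because $m$ is odd. So the blow-up of $\sT$ at the six points is a smooth stack with coarse space $X$ and only finitely many points with nontrivial stabilizer. It is therefore the canonical stack of $X$.
\end{proof}

The following remark is not used in the proofs.

\begin{remark}\label{rem:fibration}
For $k\geq8$ the surface $X$ has no fibration over a curve. Otherwise, let $\Phi$ be the fibre containing $F$ of the induced ruling of $\widetilde X$. It consists of $\nu$-exceptional curves and at most seven $(-1)$-curves, as $X$ has Picard rank $8$. Since $F^2=-4k-1$, it has at least $4k$ components besides $F$, so it contains all four exceptional chains.

A $(-1)$-curve meeting both $F$ and a chain has degree at most $1/(mn)$ on $X$, by \eqref{eq:discr}. It must be some $c_i$, because any other curve through $p$ meets $\sum c_i\sim-2K_X$ with multiplicity at least $1/n$. As $\sum c_i$ is ample, $\Phi$ contains at most three of the $c_i$.

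Strings of negative self-intersections $(1,2,\dots,2,1)$ or $(1,2,\dots,2,3,1,2)$ support entire fibres. So a $(-1)$-curve in $\Phi$ linking the chain at $c_i\subset\Phi$ to a second chain meets both $(-3)$-curves, and no further curve of $\Phi$ is attached to these chains. Such a branch contracts and raises $F^2$ by $2k+1$. A branch with a single chain raises $F^2$ by $k$ while leaving a curve. So we reach either $F^2=1$, or $F^2=0$ in a reducible fibre, and both are impossible.
\end{remark}

\section{Matrix factorizations and the McKay correspondence}\label{sec:mckay}

Let $\wQ=\C[\xi,y_1,y_2,w]$, with degrees $1,m,m,2m$, and let $\mu_2$ change the signs of $\xi$ and $w$. Embed $Q$ in $\wQ[\xi^{-1}]$ by $x=\xi^2$ and $z=w/\xi$. Then
\[
f=w^2+g(\xi^{2m},y)\in\wQ .
\]
By \eqref{eq:qs}, the ring $\wR=\wQ/(f)$ has an isolated singularity. It fits Section \ref{ssec:CM} with $H=\mu_2$. Let $\sZ$ be the associated orbifold surface, and $\sD\subset\sZ$ the divisor $\xi=0$. Then
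\begin{equation}\label{eq:KZ}
\omega_\sZ^{-1}=\sO(1)=\chi\otimes\sO(\sD).
\end{equation}

For a graded equivariant free $\wQ$-module $G$, let $\Psi(G)$ be the $Q$-submodule of $G[\xi^{-1}]$ spanned by $G^{\mu_2}$. Given a basis of $G$ consisting of homogeneous eigenvectors, we get a basis of $\Psi(G)$ by keeping the even vectors and multiplying the odd ones by $\xi$. The additive functor $\Psi$ takes matrix factorizations of $f$ to matrix factorizations of $f$. It induces an exact functor
\[
\Psi\colon\sCM(\wR)\to\sCM(R)
\]
which commutes with the degree shift. The next statement is a graded case of the McKay correspondence of \cite{QV,Ion}. We give a direct proof.

\begin{proposition}\label{prop:mckay}
The functor $\Psi$ is fully faithful, and its image generates $\sCM(R)$ as a thick subcategory.
\end{proposition}

\begin{proof}
Define $\Psi'$ and $\Psi''$ in the same way from $Q'=\C[w^2,\xi/w,y]$ and $Q''=Q[z^{-1}]=Q'[w/\xi]$. We claim that, for free modules $G,G'$, the sequence
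\begin{multline*}
0\to\Hom_{\wQ}(G,G')^{\mu_2}\to\Hom_Q(\Psi G,\Psi G')\oplus\Hom_{Q'}(\Psi'G,\Psi'G')\\
\to\Hom_{Q''}(\Psi''G,\Psi''G')\to0
\end{multline*}
is exact, where we allow maps of all degrees. We may assume $G,G'$ have rank one. The last term then has a $\C[y]$-basis of Laurent monomials $\xi^aw^b$ with $a+b\in\epsilon+2\Z_{\geq0}$, for some $\epsilon\in\{-1,0,1\}$. The two middle summands are given by $b\geq0$ and by $a\geq0$, and the first term by both inequalities. Since $a+b\geq-1$, at least one inequality always holds. This proves the claim.

For two matrix factorizations we obtain a short exact sequence of Hom complexes. Now $f$ has no critical point on $\Spec Q'$. Indeed, $\partial f/\partial(w^2)=1$ along $\xi/w=0$, and the complement of this divisor is the open set $z\neq0$ of $\Spec Q$. The partial derivatives of $f$ act on Hom complexes by null-homotopic maps. So the complexes over $Q'$ and $Q''$ are acyclic, and $\Psi$ is fully faithful.

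The functor $\Psi$ sends the rank one factorization $(w,w)$ of $w^2$, suitably linearized, to $(z,xz)$. Tensor it with a Koszul factorization of $g(x^m,y)$ on the sequence $x,y_1,y_2$. The result is a Koszul factorization of $f$ on $z,x,y_1,y_2$, which represents a degree shift of the residue field of $R$.

These shifts generate $\sCM(R)$. Indeed, the partial derivatives of $f$ act by zero on any object, so the object is a summand of its tensor product with their Koszul complex, and this product has cohomology of finite length.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $(\sO,\chi,T_1,\dots,T_N)$ be a very strong full exceptional collection of sheaves on $\sZ$. Suppose that
\begin{equation}\label{eq:star}
\text{for each nonzero }\phi\colon T_a\to\sO(\sD)\text{ there is }s\colon\sO\to T_a\text{ with }\phi s=\xi .
\end{equation}
Then $\sX$ has a very strong full exceptional collection of vector bundles $(\sO,\widetilde M_1,\dots,\widetilde M_N)$.
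\end{thm}

\begin{proof}
By Proposition \ref{prop:dictionary}, $T_a=\widetilde N_a$ for normalized modules $N_a$ satisfying (i)--(iii). By Proposition \ref{prop:mckay}, the objects $\Psi(N_a)$ satisfy (i)--(iii) as well. So it suffices to represent each $\Psi(N_a)$ by a normalized module.

Write the minimal matrix factorization of $N_a$ as
\[
G_1\longrightarrow G_0\xrightarrow{\ \delta\ }G_{-1}=G_1(4m),\qquad N_a=\coker(G_1\to G_0).
\]
Modulo $f$, the map $\delta$ is the projective cover of $N_a$ followed by the dual of the projective cover of $N_a^*$. So the generators of $G_0$ have degree $\geq0$, and those of $G_{-1}$ have degree $\leq-1$. Hence the generators of $\Psi G_0$ have degree $\geq0$, and those of $\Psi G_{-1}$ have degree $\leq0$.

The generators of degree $0$ of $\Psi G_0$ come from the even generators of degree $0$ of $G_0$, which span $\Hom(\sO,T_a)$. Those of $\Psi G_{-1}$ come from the odd generators of degree $-1$ of $G_{-1}$, which span $\Hom(T_a,\sO(\sD))^*$. The corresponding block of $\delta$ is $\xi\gamma$, where
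\[
\gamma\colon\Hom(\sO,T_a)\to\Hom(T_a,\sO(\sD))^*
\]
is the composition pairing with values in $H^0(\sO(\sD))=\C\xi$. The same block of $\Psi\delta$ is the constant matrix $\gamma$, which is surjective by \eqref{eq:star}.

By row and column operations we can therefore split off a contractible factorization which contains all the generators of degree $0$ of $\Psi G_{-1}$. In the remaining factorization $G_1'\to G_0'\to G_{-1}'$, the generators of $G'_0$ have degree $\geq0$ and those of $G'_{-1}$ have degree $\leq-1$. The module $M_a=\coker(G'_1\to G'_0)$ is a quotient of $G'_0$, and $M_a^*$ is a quotient of the dual of $G'_{-1}$. So $M_a$ is normalized.
\end{proof}

\section{A very strong collection on the root stack}\label{sec:root}

\subsection{A del Pezzo surface with an involution}
By \eqref{eq:qs}, the surface
\[
S=\bigl(w^2+g(\eta^2,y)=0\bigr)\subset\PP(1,1,1,2)
\]
is a smooth del Pezzo surface of degree two. Let $\mu_2$ act on it by changing the signs of $\eta$ and $w$. The anticanonical curve $B=(\eta=0)$ is a smooth invariant elliptic curve. The fixed locus consists of the four points $\eta=w=h_4=0$. Put
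\[
\sS=[S/\mu_2],\qquad\sB=[B/\mu_2].
\]
Thus $\sB$ is a projective line with four orbifold points of order two. Since $m$ is odd, the substitution $\eta=\xi^m$ defines a morphism $\pi\colon\sZ\to\sS$. It presents $\sZ$ as the $m$-th root stack of $\sS$ along $\sB$, with $\pi^*\sB=m\sD$.

\begin{lemma}\label{lem:S}
The surface $S$ is an equivariant blow-up of $\PP^1\times\PP^1$ at three free orbits, for an involution which preserves both rulings.
\end{lemma}

\begin{proof}
An involution with isolated fixed points has no invariant $(-1)$-curve, because the blow-up of a fixed point always contains a fixed curve. So each step of the equivariant minimal model program contracts two disjoint curves which are exchanged, and does not change the fixed locus.

The program ends with a del Pezzo surface whose invariant Picard rank $\rho^+$ is at most $2$. If $\rho^-$ is the anti-invariant rank, the Lefschetz formula gives $4=2+\rho^+-\rho^-$. So $\rho^+=2$ and $\rho^-=0$. Any $(-1)$-curve would be invariant, so this surface is $\PP^1\times\PP^1$.
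\end{proof}

\subsection{Collections with separated slopes}
We say that a bundle on $\sB$ \emph{has slopes in} a set $I$ if its pull-back to $B$ is a direct sum of stable bundles with slopes in $I$. If all slopes of $L$ are smaller than all slopes of $N$, then $\Ext^1(L,N)=0$ by Serre duality on $B$. Consider the intervals
\[
I_0=\bigl[-\tfrac23,1\bigr],\qquad I_t=\bigl[-1+\tfrac1{2t+3},\,-1+\tfrac1{2t+2}\bigr]\quad(t\geq1).
\]
They are contained in $(-1,1]$, and $I_{t+1}$ lies strictly below $I_t$.

\begin{proposition}\label{prop:layers}
There are full strong exceptional collections of vector bundles $\UU_t=(\BA_t,\UU_t')$, on $\sS$ for $t=0$ and on $\sB$ for $t\geq1$, with the following properties.
\begin{enumerate}[(i)]
\item The members of $\BA_t$ are mutually orthogonal.
\item For $V\in\UU_t$, the restriction to $\sB$ of the evaluation map $\bigoplus_{A\in\BA_t}\Hom(A,V)\otimes A\to V$ is surjective. Its kernel and $V|_\sB$ have slopes in $I_t$.
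\item $\BA_0$ starts with $\sO,\chi$, and tensoring by $\chi$ permutes the members of $\UU_0$.
\end{enumerate}
The collection $\UU_0$ has eleven members and the others have six.
\end{proposition}

\begin{proof}
\textbf{The case $t=0$.} We use two observations from \cite{KO}, which follow from the sequence $0\to\omega_S\to\sO_S\to\sO_B\to0$ and Serre duality. First, the derived restriction to $B$ of an exceptional object has only scalar endomorphisms, so it is a shifted stable sheaf. Second, $\RHom_S(V,V')=\RHom_B(V|_B,V'|_B)$ for an exceptional pair $(V,V')$.

Let $H_1,H_2$ be the rulings and $e_1,\dots,e_6$ the exceptional curves of Lemma \ref{lem:S}. By Lemma \ref{lem:blowup}, the collection
\[
\bigl(\sO,\sO(e_1),\dots,\sO(e_6),\sO(H_1),\sO(H_2),\sO(H_1+H_2)\bigr)
\]
is full and exceptional. Move the last three members to the front, tensoring them by $\omega_S$. The bundle $J=\omega_S(H_1+H_2)$ has degree $2$ on $B$, so $\RHom(J,\sO)=\C^2[-1]$. Its right mutation through $\sO$ is an extension $0\to\sO^2\to G\to J\to0$. We obtain a three-block collection in the sense of \cite{KN}:
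\begin{equation}\label{eq:threeblock}
\bigl(\omega_S(H_1),\omega_S(H_2),\sO;\ \ G;\ \ \sO(e_1),\dots,\sO(e_6)\bigr).
\end{equation}
The slopes of the blocks on $B$ are $0$, $\frac23$ and $1$. So there are no higher Ext groups between different blocks. Between two members of one block, $\Hom$, $\Ext^2$ and the Euler characteristic vanish, so they are orthogonal.

For $A$ in the first block, $\dim\Hom(A,G)=2$ and $\dim\Hom(A,\sO(e_i))=1$. The cocones of the evaluation maps to $G$ and $\sO(e_i)$ are exceptional, being shifted left mutations. On $B$ they have (rank, degree) equal to $(3,-2)$ and $(2,-1)$. Their restrictions are shifted stable sheaves of positive rank, lying in cohomological degree $0$ or $1$. So they are stable bundles, of slopes $-\frac23$ and $-\frac12$.

The first four members of \eqref{eq:threeblock} are invariant and simple, so each has two linearizations. Let $\BA_0$ be the six linearized bundles from the first block. Let $\UU'_0$ consist of the two linearizations of $G$ and the three rank two bundles induced from the $\sO(e_i)$. Taking invariants of Ext groups shows that $\UU_0$ is exceptional and strong. An object orthogonal to $\UU_0$ pulls back to an object orthogonal to \eqref{eq:threeblock}, so $\UU_0$ is full. The evaluation maps pull back to sums of those on $S$, which gives (ii).

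\smallskip
\textbf{The case $t\geq1$.} On $\sB$, take $\sO$, then the pull-back of $\sO_{\PP^1}(1)$, then the structure sheaves of the four orbifold points. This is the standard full strong exceptional collection coming from the decomposition of a root stack, recalled in \eqref{eq:sod} below. The evaluation maps from $\sO$ are surjective. On $B$, the members and the nonzero kernels are line bundles or skyscraper sheaves, with slopes in $[-2,\infty]$.

Let $\Theta$ be the inverse of the spherical twist by $\sO_B$. It sends a stable sheaf of rank $r$ and degree $d>0$ to its universal extension by $\sO_B^{\,d}$, a stable bundle of rank $r+d$ and degree $d$. The kernel $\sO(-\Delta)[1]$ of the twist is equivariant, so $\Theta$ induces an autoequivalence of $D(\sB)$ compatible with pull-back to $B$ \cite{Plo}. It is a tubular mutation in the sense of \cite{LM}.

Let $o\in B$ be a fixed point. The autoequivalence
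\[
N\longmapsto\Theta^{2t+2}(N(3o))(-o)
\]
takes sheaves which are stable on $B$ with slope in $[-2,\infty]$ to bundles with slope in $I_t$. Let $\UU_t$ be the image of the standard collection, and let $\BA_t$ consist of the image of $\sO$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $L$ be a sum of members of $\UU_{t+1}$, and let
\[
c\colon L\to\bigoplus_{A\in\BA_t}\Hom(L,A|_\sB)^*\otimes A|_\sB
\]
be the coevaluation map. Let $N$ be either $V|_\sB$ with $V\in\UU_t$, or a bundle on $\sB$ with slopes above $I_t$. Then $\Ext^1(L,N)=0$, and every morphism $L\to N$ has the form $\phi\circ c$. If $t=0$ and $N=V|_\sB$, then $\phi$ can be taken to be the restriction of a morphism on $\sS$.
\end{lemma}

\begin{proof}
The vanishing follows from the slopes. Let $N=V|_\sB$. The kernel in Proposition \ref{prop:layers}(ii) has no $\Ext^1$ from $L$, so a morphism $L\to N$ lifts along the evaluation map. Each component $L\to A|_\sB$ of the lift is $c$ followed by a constant matrix. This proves the lemma in this case, including the last assertion.

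Let $N$ have slopes above $I_t$, and regard it as a sheaf on $\sS$ if $t=0$. Then $\Ext^{>0}(V,N)=0$ for all $V\in\UU_t$. By Section \ref{ssec:exc} there is an exact sequence $U'|_\sB\to U|_\sB\to N\to0$, where $U,U'$ are sums of members of $\UU_t$. As $\sB$ is a curve, $\Ext^1(L,-)$ vanishes on quotients of $U'|_\sB$. So a morphism $L\to N$ lifts to $U|_\sB$, and the first case applies.
\end{proof}

\subsection{The mutations}
Let $i\colon\sD\to\sZ$ be the inclusion and $q\colon\sD\to\sB$ the projection, which is a $\mu_m$-gerbe. For $t\in\Z$ define
\[
\iota_t(N)=i_*q^*N\otimes\sO(t\sD),\qquad\text{so that}\quad\iota_{t+m}(N)=\iota_t(N\otimes\sO_\sS(\sB)).
\]
By \cite[Theorem 1.6]{IU} (see also \cite{BeS}), the functors $\pi^*$ and $\iota_t$ are fully faithful and
\begin{equation}\label{eq:sod}
D(\sZ)=\langle\iota_{m-1}D(\sB),\dots,\iota_1D(\sB),\pi^*D(\sS)\rangle .
\end{equation}

Let $V$ be a bundle on $\sS$ and $L,N$ bundles on $\sB$. For $1\leq t\leq m-1$ and $0\leq s\leq m-1$ there are natural isomorphisms
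\begin{equation}\label{eq:homs}
\begin{aligned}
\RHom(\pi^*V,\iota_sN)&=\RHom(V|_\sB,N)&&\text{if }s=0,\\
\RHom(\iota_tL,\pi^*V)&=\RHom(L,V|_\sB)[-1]&&\text{if }t=1,\\
\RHom(\iota_tL,\iota_sN)&=\RHom(L,N)[s-t]&&\text{if }t\in\{s,s+1\},
\end{aligned}
\end{equation}
and the left-hand sides vanish in all other cases. This follows by adjunction from three facts: $i^!=\mathbf Li^*(-)(\sD)[-1]$; the complex $i^!\iota_sN$ has cohomology $q^*N(s\sD)$ in degree $0$ and $q^*N((s+1)\sD)$ in degree $1$; and $q_*\sO_\sD(j\sD)=0$ unless $m$ divides $j$. The second line of \eqref{eq:homs} is induced from the third by the restriction map $\pi^*V\to\iota_0(V|_\sB)$.

We define a sheaf $P(V)$ on $\sZ$ for each member $V$ of $\UU_0,\dots,\UU_{m-1}$. For $V\in\UU_0$ put $P(V)=\pi^*V$. For $V\in\UU_r$ with $r\geq1$, let $P(V)$ be the universal extension
\begin{equation}\label{eq:P}
0\to\bigoplus_{A\in\BA_{r-1}}\Hom(V,A|_\sB)^*\otimes P(A)\to P(V)\to\iota_rV\to0 .
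\end{equation}
To justify this, note that by induction $P(A)$ is filtered by a pull-back and by sheaves in the images of $\iota_1,\dots,\iota_{r-1}$. By \eqref{eq:homs} and Lemma \ref{lem:factor},
\begin{equation}\label{eq:mut}
\RHom(\iota_rV,P(A))=\Hom(V,A|_\sB)[-1],\qquad\RHom(\iota_t(-),P(A))=0\ \text{ for }r<t<m .
\end{equation}

Unwinding \eqref{eq:P}, we see that $P(V)$ has an increasing filtration with successive quotients
\begin{equation}\label{eq:filt}
\pi^*W,\ \iota_1W_1,\ \dots,\ \iota_rW_r .
\end{equation}
Here $W$ is a sum of members of $\UU_0$, and $W_t$ is a sum of members of $\UU_t$. Put $W_0=W|_\sB$, and $W_t=0$ for $t>r$. For $t<r$, the extension class between two consecutive quotients corresponds under \eqref{eq:homs} to the coevaluation map $c\colon W_{t+1}\to W_t$ of Lemma \ref{lem:factor}.

\begin{thm}\label{thm:Z}
The sequence
\begin{equation}\label{eq:collZ}
\bigl(P(\BA_0),P(\BA_1),\dots,P(\BA_{m-1}),\ P(\UU'_{m-1}),\dots,P(\UU'_1),P(\UU'_0)\bigr)
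\end{equation}
is a very strong full exceptional collection on $\sZ$, of length $12k+11$. It starts with $\sO,\chi$ and satisfies \eqref{eq:star}.
\end{thm}

\begin{proof}
\textbf{Step 1:} the collection is full and exceptional.

For $1\leq r\leq m$ consider the sequence
\[
\bigl(P(\BA_0),\dots,P(\BA_{r-2}),\ \iota_{m-1}\UU_{m-1},\dots,\iota_r\UU_r,\ P(\BA_{r-1}),\ P(\UU'_{r-1}),\dots,P(\UU'_0)\bigr).
\]
For $r=1$ it is a full exceptional collection by \eqref{eq:sod}, and for $r=m$ it is \eqref{eq:collZ}. Mutate the torsion sheaves to the right through the orthogonal block $P(\BA_{r-1})$. By \eqref{eq:mut}, this replaces $\iota_r\UU_r$ with $P(\UU_r)$ and leaves the other torsion sheaves unchanged. So it turns the $r$-th sequence into the $(r+1)$-st. The length is $11+6(m-1)=12k+11$.

\smallskip
\textbf{Step 2:} for each member $P$ of \eqref{eq:collZ}, the functor $\Ext^{>0}(P,-)$ vanishes on
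\begin{enumerate}[(a)]
\item $\pi^*V$, for $V\in\UU_0$;
\item $\iota_sN$, for $1\leq s<m$ and $N\in\UU_s$;
\item $\iota_sN$, for $0\leq s<m$ and $N$ with slopes above $I_s$.
\end{enumerate}

By \eqref{eq:homs}, only two consecutive quotients in \eqref{eq:filt} contribute in each case. We get triangles
\begin{gather*}
\RHom(P,\pi^*V)\to\RHom(W,V)\to\RHom(W_1,V|_\sB),\\
\RHom(P,\iota_sN)\to\RHom(W_s,N)\to\RHom(W_{s+1},N).
\end{gather*}
The middle and right terms lie in degree $0$, by strongness of the $\UU_t$ and by the slopes. When the right term is nonzero, the map to it is, up to sign, composition with $c$. This map is surjective by Lemma \ref{lem:factor}.

\smallskip
\textbf{Step 3:} the collection is very strong.

Let $P'$ be a member with filtration \eqref{eq:filt}, and let $j\geq0$. It suffices to show that $P'(j)$ is filtered by sheaves of types (a)--(c). For $j=0$ the quotients are sums of sheaves of types (a) and (b). For $j\geq1$, by \eqref{eq:KZ}, the sheaf $P'(j)$ is filtered by
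\[
\pi^*(W\otimes\chi^j),\qquad\iota_s(W_0\otimes\chi^j)\ \ (1\leq s\leq j),\qquad\iota_{t+j}(W_t\otimes\chi^j)\ \ (1\leq t\leq r).
\]
The first is a sum of sheaves of type (a), by Proposition \ref{prop:layers}(iii). Each of the others is $\iota_sN$, where $N$ has slopes in some $I_t$ with $t<s$.

If $s<m$, this is of type (c). Otherwise write $s=am+s'$ with $a\geq1$ and $0\leq s'<m$, so that $\iota_sN=\iota_{s'}(N\otimes\sO_\sS(a\sB))$. Since $B^2=2$, the slopes of this twist of $N$ exceed $-1+2=1$. So the sheaf is again of type (c).

\smallskip
\textbf{Step 4:} condition \eqref{eq:star} holds.

Let $\phi\colon P\to\sO(\sD)$ be nonzero. Its restriction to $\pi^*W$ is nonzero, because $P/\pi^*W$ is torsion. As $\pi_*\sO(\sD)=\sO_\sS$, this restriction is $\xi\cdot\pi^*\phi_0$ for a nonzero map $\phi_0\colon W\to\sO_\sS$. Now $\sO_\sS$ is the first member of $\UU_0$, and $W$ is a sum of members of $\UU_0$. So $\phi_0$ has a section. Its pull-back gives $s\colon\sO\to P$ with $\phi s=\xi$.
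\end{proof}

\section{The derived category of \texorpdfstring{$\sX$}{X}}\label{sec:derived}

\subsection{A full strong exceptional collection of line bundles}
On the toric stack $\sT$ of Section \ref{sec:toric}, put
\[
L_j=\sO(\lceil j/2\rceil,\lfloor j/2\rfloor),\qquad j\in\Z .
\]
For $j$ even, $s_1$ and $t_2$ map $L_j$ to $L_{j+1}$ and $L_{j+2m-1}$ respectively. For $j$ odd, $s_2$ and $t_1$ do the same.

\begin{lemma}\label{lem:T}
The sequence $(L_0,\dots,L_{4m-1})$ is a full strong exceptional collection on $\sT$.
\end{lemma}

\begin{proof}
The stack $\sT$ is a torus quotient of $(\C^2\setminus0)\times(\C^2\setminus0)$, with coordinates $(s_1,t_2)$ and $(s_2,t_1)$. By the K\"unneth formula, $H^p(\sO(a,b))$ has a basis of Laurent monomials of degree $(a,b)$. In these monomials both exponents are negative in exactly $p$ of the two pairs, and the remaining exponents are nonnegative.

Thus $H^1\neq0$ forces $|a-b|\geq2$, and $H^2\neq0$ forces $a+b\leq-4m$. Also $H^0\neq0$ forces $a+b>0$ or $a=b=0$. For $L_j\otimes L_i^{-1}$ we have $|a-b|\leq1$ and $a+b=j-i$. So the collection is exceptional and strong.

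Splicing the Koszul complexes of the two pairs gives, for every $j$, an exact sequence
\[
0\to L_j\to L_{j+1}\oplus L_{j+2m-1}\to L_{j+2m+1}\oplus L_{j+4m-1}\to L_{j+4m}\to0 .
\]
Hence the collection generates all the $L_j$, that is, all $\sO(a,b)$ with $a-b\in\{0,1\}$. The terms of each Koszul complex have three consecutive values of $a-b$, so by induction it generates all line bundles. These generate $D(\sT)$, since graded modules over the Cox ring have finite free resolutions.
\end{proof}

Let $\ell_1,\ell_2,E_1,\dots,E_4$ be the exceptional curves of $\beta\colon\sX\to\sT$. Then $\beta^*L_j=\sO(D_j)$, where
\[
D_j=\lceil j/2\rceil\,(c_1+\ell_1)+\lfloor j/2\rfloor\,(c_2+\ell_2).
\]

\begin{thm}\label{thm:lines}
The line bundles of the following $12k+10$ divisors form a full strong exceptional collection on $\sX$:
\begin{equation}\label{eq:list}
\begin{aligned}
&D_j,&&0\leq j\leq8k+3;\\
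&D_j+\ell_1,&&j=0\ \text{ and }\ j=1,3,\dots,4k-1;\\
&D_j+\ell_2,&&j=0,2,\dots,4k;\\
&D_0+E_a,&&1\leq a\leq4 .
\end{aligned}
\end{equation}
They are ordered by the index of $D_j$, and $D_j$ comes first among the divisors with that index.
\end{thm}

\begin{proof}
By Theorem \ref{thm:toric} and Lemma \ref{lem:T}, it suffices to check the hypothesis of Lemma \ref{lem:blowup}.

At $o_1$ the coordinates $s_2,t_2$ do not vanish, and the fibre of $L_j$ is the character $\lceil j/2\rceil\bmod m$. The indices with fibre $i$ are
\[
\dots,\ 2i-1,\ 2i,\ 2i+2m-1,\ 2i+2m,\ \dots,
\]
and consecutive bundles in this list are joined alternately by $s_2$ and $t_2$. So for each character we may take the smallest nonnegative index. These indices are $0,1,3,\dots,2m-3$.

At $o_2$ the same argument, with $\lfloor j/2\rfloor$ and $s_1,t_1$, gives the indices $0,2,\dots,2m-2$. At the four remaining points the stabilizer is trivial and $s_1s_2\neq0$. There we take $L_0$, which maps to every $L_j$ with $j\geq 0$ by a monomial in $s_1,s_2$.
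\end{proof}

\subsection{Hom-spaces}
Write $L_j\otimes L_i^{-1}=\sO(a,b)$. Counting monomials gives
\[
\dim\Hom(L_i,L_j)=\#\{(e_1,e_2)\in\Z_{\geq0}^2:\ (m-1)e_1+me_2\leq a,\ \ me_1+(m-1)e_2\leq b\}.
\]
Let $D_i+\Gamma$ and $D_j+\Gamma'$ be two divisors in \eqref{eq:list}. By \eqref{eq:homblowup}, the space of morphisms from the first line bundle to the second has this same dimension, with one exception. If $\Gamma\notin\{0,\Gamma'\}$ and $L_i,L_j$ have the same fibre at $\beta(\Gamma)$, the dimension is smaller by one.

\subsection{Very strong collections and tilting}

\begin{thm}\label{thm:helix}
The stack $\sX$ has a very strong full exceptional collection of $12k+10$ vector bundles, starting with $\sO_\sX$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:transfer} to the collection of Theorem \ref{thm:Z}.
\end{proof}

Let $E$ be the sum of any full strong exceptional collection of sheaves on $\sX$, and put $\Lambda=\End(E)$. The Serre functor takes $\Lambda$ to its linear dual $\Lambda^\vee$, and $E$ to $E(-1)[2]$. Therefore
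\begin{equation}\label{eq:gldim}
\Ext^p_\Lambda(\Lambda^\vee,\Lambda)=\Ext^{p-2}(E,E(1)).
\end{equation}
The global dimension of $\Lambda$ is finite, so it is the largest $p$ for which this group is nonzero. In particular it is at least $2$.

\begin{corollary}\label{cor:tilting}
If the collection is very strong, then $\Lambda$ has global dimension $2$, and $\Pi=\bigoplus_{j\geq0}\Hom(E,E(j))$ is a non-commutative crepant resolution of $R$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:gldim}. The second is standard; compare \cite[\S7]{VdB}. By \eqref{eq:vs}, $\Pi$ is the endomorphism ring of the reflexive module $\bigoplus_jH^0(E(j))$, and it is MCM. The twist $(1)$ corresponds to $-\otimes^{\mathbf L}_\Lambda\Pi_1$, so $\Pi_{\geq1}=\Pi_1\otimes^{\mathbf L}_\Lambda\Pi$. Hence a $\Lambda$-module $N$, viewed as a $\Pi$-module, is the cone of a map of perfect complexes
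\[
N\otimes^{\mathbf L}_\Lambda\Pi_1\otimes^{\mathbf L}_\Lambda\Pi\to N\otimes^{\mathbf L}_\Lambda\Pi .
\]
So the graded simple $\Pi$-modules have finite projective dimension, and $\Pi$ has finite global dimension.
\end{proof}

Finally, Theorems \ref{thm:lines} and \ref{thm:helix} cannot be combined.

\begin{proposition}\label{prop:sharp}
If the collection consists of line bundles, then $\Lambda$ has global dimension at least $3$. In particular the collection is not very strong.
\end{proposition}

\begin{proof}
Suppose the global dimension is $2$, and let $L$ be the first member. By \eqref{eq:gldim}, $L(1)$ corresponds to a $\Lambda$-module. Its minimal projective resolution gives an exact sequence
\[
0\to V_2\to V_1\to V_0\to L(1)\to0,
\]
where the $V_i$ are sums of members. The group $\Ext^2(L(1),L)$ is nonzero by Serre duality, and it is a quotient of $\Hom(V_2,L)$. As $L$ is the first member, it is a summand of $V_2$.

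By minimality, no map in the sequence vanishes on a summand of a $V_i$. So there are nonzero maps of line bundles $L\to L'\to L''\to L(1)$. Their composite is a nonzero section of $\sO(1)$, which contradicts $R_1=0$.
\end{proof}

\begin{thebibliography}{HIMO}

\bibitem[BF]{BF} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, arXiv:0905.1444.

\bibitem[BeS]{BeS} D.~Bergh and O.~Schn\"urer, \emph{Conservative descent for semi-orthogonal decompositions}, Adv. Math. 360 (2020).

\bibitem[BH]{BH} L.~Borisov and Z.~Hua, \emph{On the conjecture of King for smooth toric Deligne--Mumford stacks}, Adv. Math. 221 (2009).

\bibitem[Bou]{Bou} P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.

\bibitem[BrS]{BrS} T.~Bridgeland and D.~Stern, \emph{Helices on del Pezzo surfaces and tilting Calabi--Yau algebras}, Adv. Math. 224 (2010).

\bibitem[GS]{GS} A.~J.~Gomez Saltachin, \emph{Derived categories of log del Pezzo surfaces with $\frac13(1,1)$ singularities}, arXiv:2606.18238.

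\bibitem[GR]{GR} G.~Gugiatti and F.~Rota, \emph{Full exceptional collections for anticanonical log del Pezzo surfaces}, Int. Math. Res. Not. 2023, no.~21, 18803--18855. Numbering follows arXiv:2205.00553.

\bibitem[HIMO]{HIMO} M.~Herschend, O.~Iyama, H.~Minamoto and S.~Oppermann, \emph{Representation theory of Geigle--Lenzing complete intersections}, Mem. Amer. Math. Soc. 285 (2023).

\bibitem[HP11]{HP11} L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational surfaces}, Compos. Math. 147 (2011).

\bibitem[HP14]{HP14} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

\bibitem[Ion]{Ion} A.~Ionov, \emph{McKay correspondence and orbifold equivalence}, arXiv:2202.12135.

\bibitem[IU]{IU} A.~Ishii and K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).

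\bibitem[JK]{JK} J.~M.~Johnson and J.~Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier 51 (2001).

\bibitem[KN]{KN} B.~Karpov and D.~Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. 62 (1998).

\bibitem[KO]{KO} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem[LM]{LM} H.~Lenzing and H.~Meltzer, \emph{Sheaves on a weighted projective line of genus one, and representations of a tubular algebra}, CMS Conf. Proc. 14 (1993).

\bibitem[NV]{NV} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009). Numbering follows arXiv:math/0503632.

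\bibitem[Plo]{Plo} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem[QV]{QV} A.~Quintero V\'elez, \emph{McKay correspondence for Landau--Ginzburg models}, arXiv:0711.4774.

\bibitem[Sim]{Sim} B.~Simeonov, \emph{Homological mirror symmetry for orbifold log Calabi--Yau surfaces}, arXiv:2602.04866.

\bibitem[Tom]{Tom} R.~Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of $2$-tilting bundles}, arXiv:2510.26199.

\bibitem[Ued]{Ued} K.~Ueda, \emph{On graded stable derived categories of isolated Gorenstein quotient singularities}, arXiv:1109.3053.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}
\end{document}
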